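\documentclass[11pt, leqno, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, stmaryrd, fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tw}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\charac}{char}

\title{The representation type of Ulrich modules and reduced matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

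\begin{document}

\begin{abstract}
Let $R$ be a complete hypersurface ring, or more generally a strict complete
intersection, of dimension at least two over an algebraically closed field. We show
that $R$ has finitely many indecomposable Ulrich modules if and only if it has finite
Cohen-Macaulay type. In characteristic zero this means that $R$ is regular or an ADE
singularity. We also show that the Ulrich modules over a hypersurface of multiplicity
$e$ form a wild category when $e\ge 4$ and $\dim R\ge 2$, or $e=3$ and $\dim R\ge 3$,
provided the characteristic does not divide $e$. No hypothesis is placed on the
singular locus or the tangent cone. For reduced matrix factorizations with $d\ge 3$
factors, we prove the corresponding wildness theorem and list all power series of
finite type in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field and
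$S=\kk\llbracket x_1,\dots,x_n\rrbracket$, with maximal ideal $\n$. A ring
$R=S/(f_1,\dots,f_c)$, with $f_i\in\n^2$, is a \textit{strict complete intersection}
if the leading forms of the $f_i$ are a regular sequence. Its multiplicity is then
$e(R)=\prod\ord(f_i)$. Every hypersurface ring is of this kind.

A maximal Cohen-Macaulay (MCM) $R$-module $M$ satisfies $\mu(M)\le e(M)$, where $\mu$
counts minimal generators. It is an \textit{Ulrich module} when equality holds. Herzog,
Ulrich, and Backelin \cite{HUB} proved that every strict complete intersection has a
non-zero Ulrich module. Their tool was a \textit{reduced $d$-fold matrix factorization}
of a non-zero $f\in S$, that is, a tuple $(\varphi_1,\dots,\varphi_d)$ of square
matrices with entries in $\n$ and product $f\cdot 1$. Our objective is to determine how
many of these modules and factorizations there are.

\begin{defi}
A category of modules or matrix factorizations has \textit{finite} (resp.\
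\textit{countable}) \textit{type} if it has finitely (resp.\ countably) many
indecomposable objects up to isomorphism. It is \textit{wild} if it receives an exact
functor from the finite-dimensional modules over the free algebra
$\Lambda=\kk\langle\alpha,\beta\rangle$ which preserves indecomposability and
non-isomorphism. We speak accordingly of the \textit{CM type} and the \textit{Ulrich
type} of $R$, and of the \textit{reduced $d$-MF type} of $f$.
\end{defi}

In characteristic zero, a complete intersection of positive dimension has finite CM type
exactly when it is regular or an ADE hypersurface \cite{Her,BGS,Kno}. Finite Ulrich type
can be a much weaker condition. For instance, $\kk\llbracket x,y\rrbracket/(x^a+y^{a+1})$
has a single indecomposable Ulrich module for every $a$ \cite[Appendix]{HUB}. See
\cite{KT} for results and questions on finite Ulrich type in minimal multiplicity. Our
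first result shows that, among strict complete intersections, the difference disappears
in dimension two and above.

\begin{thmx}\label{A}
Let $R$ be a strict complete intersection with $\dim R\ge2$. Then $R$ has finite Ulrich
type if and only if it has finite CM type. If $\kk$ is uncountable, the same holds for
countable type. In particular, when $\charac\kk=0$, the ring $R$ has finite Ulrich type
if and only if it is regular or an ADE hypersurface singularity.
\end{thmx}

Leuschke and Tribone \cite[Theorem 3.2]{LT} classified the power series with finitely
many indecomposable $d$-fold factorizations. They also related the reduced
factorizations to Ulrich modules over $S\llbracket z\rrbracket/(f+z^d)$. Their examples
show that finite reduced $d$-MF type is a strictly weaker condition, and that it is not
characterized by the criterion on ideals which works for $d=2$ \cite[Section 5]{LT}.
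They did not classify it. We obtain the full list.

\begin{thmx}\label{B}
Assume $\charac\kk=0$, and let $0\neq f\in\n^2$ and $d\ge3$. Then $f$ has finite reduced
$d$-MF type if and only if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\ord(f)<d$, in which case there are no non-zero reduced factorizations;
\item $n=1$ and $(d-2)(\ord(f)-d-2)<4$.
\end{enumerate}
\end{thmx}

Our main result is that, apart from one pair of values of the dimension and the
multiplicity, these categories are wild.

\begin{thmx}\label{C}
Let $d\ge3$ be invertible in $\kk$. Set $r=3$ if $d=3$, and $r=2$ if $d\ge4$.
\begin{enumerate}[label=(\roman*)]
\item Every hypersurface ring $S/(f)$ of multiplicity $d$ and dimension at least $r$
has wild Ulrich type.
\item If $n\ge r$, then every non-zero $f\in\n^d$ has wild reduced $d$-MF type.
\end{enumerate}
\end{thmx}

The bound on the dimension is sharp. In dimension one there are the curves above, and
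the triple points $x^p+y^q+z^s+xyz$ with $p,q,s\ge3$ have tame CM type \cite{Kahn,DGK}.
For the other surfaces of multiplicity three we prove that the Ulrich type is infinite,
but we do not decide between tame and wild.

The closest earlier result is due to Bondarenko \cite{Bon} for surfaces and to Crabbe
and Leuschke \cite{CL} in general: hypersurfaces of multiplicity at least four and
dimension at least two have wild CM type. The modules constructed in \cite{CL} are not
Ulrich. Theorem \ref{C} shows that wildness already occurs among Ulrich modules. In the
graded setting, Faenzi and Pons-Llopis \cite{FP} proved CM wildness for most reduced
arithmetically Cohen-Macaulay schemes. Large families of Ulrich bundles are known on
particular smooth hypersurfaces, such as cyclic plane curves \cite{VdB} and cubic
surfaces \cite{CH,CKM}. Those methods use the geometry of a smooth projective variety.
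Here the tangent cone is arbitrary, and the terms of $f$ of higher order must also be
accounted for.

Section \ref{s:tw} recalls the tensor product of $d$-fold factorizations, and Section
\ref{s:fin} proves Theorems \ref{A} and \ref{B}. The obstacle to Theorem \ref{C} is
that tensor products often decompose. In Section \ref{s:gen} we construct a tensor
product factorization of \textit{zero} whose linear coefficients generate the whole
algebra in which it lives, and which deforms to a factorization of any element of
$\n^d$. Since generating an algebra is an open condition, this one object handles all
$f$. We deduce Theorem \ref{C} from it in Section \ref{s:wild}.

\subsection*{Notation}
Algebras and subalgebras are unital, and unadorned tensor products are over $\kk$. A
\textit{graded algebra} is a finite-dimensional $\Z_d$-graded $\kk$-algebra. ``Almost
all'' means all but finitely many. We will use the following criterion: if $M$ is MCM
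and $\n M=(\underline x)M$ for a system of parameters $\underline x$ of $R$, then $M$ is
Ulrich, because $e(M)\le \ell(M/\underline xM)=\mu(M)$.

\section{Twisted tensor products}\label{s:tw}

The constructions in this section go back to Childs \cite{Chi} and \cite{HUB}; see
\cite{ST} for a systematic account. Fix $d\ge2$ and a root $\omega\in\kk$ of the $d$th
cyclotomic polynomial. If $d$ is invertible in $\kk$, then $\omega$ has order exactly
$d$. In every characteristic, the Gaussian coefficients $\binom dj_\omega$ vanish for
$0<j<d$. Therefore
\begin{equation}\label{e:binom}
ba=\omega ab\quad\Longrightarrow\quad (a+b)^d=a^d+b^d.
\end{equation}

\begin{defi}
For graded algebras $B$ and $C$, let $B\tw C$ be the graded vector space $B\otimes C$
with product
$(b\otimes c)(b'\otimes c')=\omega^{|c||b'|}\,bb'\otimes cc'$.
\end{defi}

This operation is associative. We regard $B$ and $C$ as subalgebras of $B\tw C$, so
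that $cb=\omega^{|b||c|}bc$. By \eqref{e:binom}, taking $d$th powers is additive on
elements of degree one that come from different tensor factors. This remains true with
coefficients in $S$.

Let $Z=\Mat_d(\kk)$, graded by giving the standard basis vector $v_j$, $j\in\Z_d$, degree
$j$. Write $\varepsilon_j$ for the projection onto $v_j$, and $\theta_j$ for the matrix
unit sending $v_j$ to $v_{j+1}$. For $a=(a_0,\dots,a_{d-1})\in S^d$, set
\[
\theta(a)=\sum_j a_j\theta_j\in Z_1\otimes S,
\qquad\text{so that}\qquad \theta(a)^d=a_0a_1\cdots a_{d-1}.
\]

\begin{lem}[{\cite{HUB}}]\label{l:root}
For $f\in\n^d$ there are a finite-dimensional space $V\ne0$, an element
$A\in\End(V)\otimes\n$, and an invertible $K\in\End(V)$ such that $A^d=f$ and
$KA=\omega AK$.
\end{lem}

\begin{proof}
Write $f$ as a finite sum of products of $d$ elements of $\n$. Let
$V=Z\tw\cdots\tw Z$, with one factor for each product. Take $A$ to be left
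multiplication by the sum of the corresponding elements $\theta(a)$, and let $K$ act on
$V_j$ by $\omega^j$.
\end{proof}

We also need nilpotent matrices of linear forms whose coefficients have a product that
is not nilpotent. The first example below is classical.

\begin{example}\label{x:nil}\
\begin{enumerate}[label=(\roman*)]
\item In $\Mat_3(\kk)$, let $X=E_{12}+E_{23}$ and $Y=E_{21}-E_{32}$. Then
$(x_1X+x_2Y)^3=0$, while $XY=E_{11}-E_{22}$.
\item On a space with basis $v_1,v_2,w_1,w_2$, define $P_1$ and $P_2$ by
\[
P_av_1=x_2w_a,\qquad P_av_2=-x_1w_a,\qquad P_aw_a=0,\qquad P_aw_{3-a}=x_1v_1+x_2v_2.
\]
Then $P_1^2=P_2^2=0$ and $P_1P_2=P_2P_1$. The coefficient of $x_2$ in $P_1$, followed
by the coefficient of $x_1$ in $P_2$, fixes $v_1$.
\end{enumerate}
\end{example}

\section{Finite Ulrich type and finite reduced matrix factorization type}\label{s:fin}

In this section the characteristic is arbitrary unless stated otherwise.

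\begin{prop}\label{p:family}
Let $R$ be a strict complete intersection with $\dim R\ge2$ and $e(R)\ge3$. There are
Ulrich modules $M_\lambda$, $\lambda\in\kk$, all with the same number of generators,
such that each isomorphism class occurs for only finitely many $\lambda$.
\end{prop}

\begin{proof}
Let $R=S/(f_1,\dots,f_c)$, $d_a=\ord(f_a)$, and $m=\dim R$. Denote leading forms by
$f_a^*$. Choose coordinates $x_1,\dots,x_m,y_1,\dots,y_c$ so that
$x_1,\dots,x_m,f_1^*,\dots,f_c^*$ is a regular sequence.

Either some $d_a\ge3$, or $c\ge2$. Hence Example \ref{x:nil}, padded with zero matrices,
gives a space $H$ and commuting matrices $P_a=x_1P_{a1}+x_2P_{a2}$ on $H$, for
$1\le a\le c$, with the following properties: $P_a^{d_a}=0$, and some product of the
$P_{ai}$ is not nilpotent. Set $P_{ai}=0$ for $i>2$. Apply Lemma \ref{l:root} to $f_a$,
with $d=d_a$, to get $V_a$, $A_a$, and $K_a$. Put $V=V_1\otimes\dots\otimes V_c$ and
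$N=V\otimes H$, with each operator acting on its own factor. The endomorphisms
\[
\Phi_a=A_a+\lambda K_aP_a
\]
of $N\otimes S$ commute with one another, and $\Phi_a^{d_a}=f_a$ by \eqref{e:binom}.
Define $M_\lambda=(N\otimes S)/\sum_a\Phi_a(N\otimes S)$.

Letting $t_a$ act by $\Phi_a$ makes $N\otimes S$ an MCM module over the local ring
$S[t_1,\dots,t_c]/(t_a^{d_a}-f_a)$. The quotient of this ring by the $t_a$ is $R$, so the
$t_a$ are part of a system of parameters. Hence $M_\lambda$ is MCM over $R$.

The same reasoning applies to the linear parts of the $\Phi_a$ modulo
$(x_1,\dots,x_m)$. They form a regular sequence on $N\otimes\kk[y_1,\dots,y_c]$, so the
quotient has Hilbert series $\dim N$. Let $T_{ja}$ and $U_{ia}$ be the coefficients of
$y_j$ and $x_i$ in $\Phi_a$. The vanishing of the quotient in degree one says that the
matrix $T=(T_{ja})$ is invertible. Its entries lie in $G=\End(V)$ and do not depend on
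$\lambda$.

It follows that $\n M_\lambda=(x_1,\dots,x_m)M_\lambda$, so $M_\lambda$ is Ulrich. It
also follows that $M_\lambda/\n M_\lambda=N$ and
$\n M_\lambda/\n^2M_\lambda=\bigoplus_ix_iN$. In the latter space we have
\[
y_jv=\sum_i x_iQ_{ij}(\lambda)v\quad(v\in N),
\qquad\text{where}\quad Q_{ij}(\lambda)=-\sum_aU_{ia}(T^{-1})_{aj}.
\]
Thus the isomorphism class of $M_\lambda$ determines the $Q_{ij}(\lambda)$ up to
simultaneous conjugation.

Write $Q_{ij}(\lambda)=Q_{ij}(0)+\lambda Q'_{ij}$, so that
$Q'_{ij}=-\sum_aP_{ai}K_a(T^{-1})_{aj}$. Let $\mathcal Q$ and $\mathcal P$ be the linear
spans of the $Q'_{ij}$ and the $P_{ai}$. The matrix $(K_a(T^{-1})_{aj})$ is invertible
over $G$, so $\mathcal QG=\mathcal PG$. Since $\mathcal P$ commutes with $G$, induction
gives $\mathcal Q^sG=\mathcal P^sG\ne0$ for every $s$. By Levitzki's theorem, a semigroup
of nilpotent matrices can be made strictly upper triangular
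\cite[Theorem 2.1.7]{RR}. Therefore some word in the $Q'_{ij}$ is not nilpotent. The
characteristic polynomial of the same word in the $Q_{ij}(\lambda)$ then has a
coefficient which is a non-constant polynomial in $\lambda$. This coefficient is an
isomorphism invariant of $M_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Finite CM type implies finite Ulrich type. Conversely, suppose that $R$ has finite Ulrich
type. Summands of Ulrich modules are Ulrich, so there are only finitely many Ulrich
modules with a given number of generators. Proposition \ref{p:family} gives $e(R)\le2$.
Hence $R$ is regular, or $R=S/(f)$ with $\ord(f)=2$.

In the second case, every MCM module without free summands is Ulrich, as observed in
\cite{HK}. Indeed, by \cite{Eis} such a module is $\cok\varphi$ for a reduced
factorization $(\varphi,\psi)$ of $f$. Choose coordinates so that $x_n^2$ occurs in $f$.
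Then the coefficient of $x_n$ in $\varphi$ is invertible, and so
$\n\cok\varphi=(x_1,\dots,x_{n-1})\cok\varphi$. Thus $R$ has finite CM type. The proof
for countable type is the same.
\end{proof}

\begin{remark}
In dimension one the problem reduces to a known classification. If $(x)$ is a reduction
of the maximal ideal $\mathfrak m$, then an MCM module is Ulrich exactly when
$\mathfrak mM=xM$, that is, when it is a module over the blowup $R[\mathfrak m/x]$ (cf.\
\cite[Appendix]{HUB}). A plane curve singularity in characteristic zero therefore has
finite Ulrich type if and only if its blowup has at worst ADE singularities.
\end{remark}

\begin{proof}[Proof of Theorem \ref{B}]
A non-zero reduced factorization forces $f\in\n^d$, so assume $\ord(f)\ge d$.

Suppose first that $n\ge2$. With the notation of Lemma \ref{l:root} and Example
\ref{x:nil}(i), let $\Phi=A\otimes1+\lambda K\otimes(x_1X+x_2Y)$. Then
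$(\Phi,\dots,\Phi)$ is a reduced factorization of $f$ whose size does not depend on
$\lambda$. Let $\Phi_i$ be the coefficient of $x_i$ in $\Phi$. An isomorphism between two
such factorizations conjugates every word in the $\Phi_i$ whose length is divisible by
$d$. The word $(\Phi_1\Phi_2)^d$ is a polynomial in $\lambda$ with leading coefficient
$K^{2d}\otimes(XY)^d$, which is not nilpotent. As above, we obtain infinitely many
isomorphism classes of the same size. Hence $f$ has infinite reduced $d$-MF type.

Now let $n=1$. We may assume that $f=x_1^{d+b}$ with $b\ge0$. Dividing each matrix by
$x_1$ identifies the reduced factorizations of $f$ with all $d$-fold factorizations of
$x_1^b$. For $b=0$ there is one indecomposable. For $b=1$ a factorization amounts to a
free module $F$ with a flag in $F/x_1F$, and there are $d$ indecomposables. For $b\ge2$,
\cite[Theorem 3.2]{LT} says that there are finitely many exactly when $b=2$, or $b=3$
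and $d\le5$, or $b\in\{4,5\}$ and $d=3$. Together, these cases are the solutions of
$(d-2)(b-2)<4$.
\end{proof}

\section{Generating a twisted tensor product}\label{s:gen}

From now on, $d\ge3$ is invertible in $\kk$, and $r$ is as in Theorem \ref{C}. Given
generators $u_i$ of $C$ and $w_i$ of $D$, we ask when the sums $u_i+tw_i$ generate
$C\tw D$.

We use a degeneration argument. Let $E$ be a finite-dimensional algebra and
$v_1,\dots,v_r\in E[t]$. Let $\mathcal A$ be the $\kk(t)$-subalgebra of $E\otimes\kk(t)$
that they generate. Define $E_{\lim}\subseteq E$ to be the set of values at $t=0$ of the
elements of $\mathcal A\cap E[t]$. This is a subalgebra of $E$. If $E_{\lim}=E$, then
$\mathcal A=E\otimes\kk(t)$, and so the $v_i(t)$ generate $E$ for almost all $t\in\kk$.

\begin{defi}
Let $u_1,\dots,u_r\in C_1$ generate a graded algebra $C$. We call these generators
\textit{admissible} if, for each $i$, there are an integer $1\le m<d$ and an idempotent
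$\varepsilon\in C_0$ commuting with $u_i$ such that $\varepsilon u_i^m=0$ and
$C\,\varepsilon u_i^{m-1}\,C=C$.
\end{defi}

\begin{lem}\label{l:one}
Let $u_1,\dots,u_r$ be admissible generators of $C$, and let $w_1,\dots,w_r\in D_1$
generate a graded algebra $D$. Then the elements $v_i=u_i+tw_i$ generate $E=C\tw D$ for
almost all $t$.
\end{lem}

\begin{proof}
Clearly $C\subseteq E_{\lim}$. Fix $i$, along with the corresponding $m$ and
$\varepsilon$. Write $\varepsilon$ as a non-commutative polynomial in the $u_j$, and let
$\tilde\varepsilon$ be the same polynomial in the $v_j$. Since
$\varepsilon u_i^m=u_i^m\varepsilon=0$, we have modulo $t^2$
\[
\tilde\varepsilon\,v_i^m\,\tilde\varepsilon
\equiv t\sum_{j=0}^{m-1}\varepsilon u_i^{m-1-j}w_iu_i^j\varepsilon
=t(1+\omega+\dots+\omega^{m-1})\,\varepsilon u_i^{m-1}w_i.
\]
The scalar is non-zero because $m<d$. So $cw_i\in E_{\lim}$, where
$c=\varepsilon u_i^{m-1}$. For homogeneous $a,b\in C$ we have
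$a(cw_i)b=\omega^{|b|}(acb)w_i$. As $CcC=C$, it follows that $w_i\in E_{\lim}$. Hence
$E_{\lim}=E$.
\end{proof}

When $d\ge5$, one algebra can be used to recover factors on both of its sides. Let $X$
and $Y$ be as in Example \ref{x:nil}(i). Grade
$\Mat_3(\kk)\otimes\kk[\tau]/(\tau^d-1)$ by the powers of $\tau$, and let $\Pi$ be the
subalgebra generated by $p_1=\tau X$ and $p_2=\tau Y$. Note that
$(x_1p_1+x_2p_2)^3=0$.

\begin{lem}\label{l:two}
Let $d\ge5$. Suppose $b_1,b_2\in B_1$ and $w_1,w_2\in D_1$ generate graded algebras $B$
and $D$. Then the elements $v_i=p_i+t(b_i+w_i)$ generate $E=B\tw\Pi\tw D$ for almost all
$t$.
\end{lem}

\begin{proof}
We have $p_1^2p_2^2=-\tau^4E_{11}$ and $p_2^2p_1^2=-\tau^4E_{33}$. Taking $d$th powers
shows that $\Pi$ contains $E_{11}$ and $E_{33}$, and hence $E_{22}$. It therefore
contains $\tau E_{12}$, $\tau E_{23}$, $\tau E_{21}$, and $\tau E_{32}$. Consequently
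$\tau^2$ is a central unit of $\Pi$, and $\Pi p_i^2\Pi=\Pi$ for $i=1,2$.

As before, $\Pi\subseteq E_{\lim}$. Since $p_i^3=0$,
\[
v_i^3\equiv t(1+\omega+\omega^2)(b_ip_i^2+p_i^2w_i)\pmod{t^2}.
\]
So $b_ip_i^2+p_i^2w_i\in E_{\lim}$. Conjugation by $\tau^2$ multiplies the first term by
$\omega^2$ and the second by $\omega^{-2}$. These scalars differ, so both terms lie in
$E_{\lim}$. Multiplying on both sides by homogeneous elements of $\Pi$, we conclude that
$b_i,w_i\in E_{\lim}$.
\end{proof}

For $d=3$ and $d=4$ we replace Lemma \ref{l:two} by two direct computations. Both use
the following observation. Suppose a subalgebra $\mathcal A\subseteq\End(U)$ contains a
rank one operator $v\otimes v^*$ with $\mathcal Av=U$ and $v^*\mathcal A=U^*$. Then
$\mathcal A=\End(U)$.

If $L$ is a module over a graded algebra $Q$, then $Z\tw Q$ acts on $\kk^d\otimes L$ by
\begin{equation}\label{e:act}
(a\otimes b)(v_j\otimes l)=\omega^{j|b|}\,av_j\otimes bl .
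\end{equation}

\begin{lem}\label{l:three}
Let $d=3$. The elements $u_j=\theta_j\otimes1-1\otimes\theta_j$, $j\in\Z_3$, are
admissible generators of $Z\tw Z$.
\end{lem}

\begin{proof}
Write $[a,b]=v_a\otimes v_b\in U=\kk^3\otimes\kk^3$. By \eqref{e:act},
\[
u_j[a,b]=\delta_{aj}[a+1,b]-\omega^a\delta_{bj}[a,b+1].
\]
Let $\mathcal A\subseteq\End(U)$ be generated by these operators. The operator $u_j^2$
sends $[j,j]$ to $-\omega^j(1+\omega)[j+1,j+1]$ and kills the other basis vectors. So
$\mathcal A$ contains all matrix units between the three vectors $[j,j]$. Next,
\begin{align*}
u_{j+1}u_j[j,j]&=[j+2,j]+\omega^{2j}[j,j+2],\\
u_{j+2}[j+2,j+2]&=-\omega^{j+2}[j+2,j]+[j,j+2].
\end{align*}
The determinant of the coefficients is $1+\omega^2\ne0$, so $\mathcal A[0,0]=U$. In the
dual basis,
\begin{align*}
[j+1,j+1]^*u_ju_{j-1}&=[j-1,j+1]^*+\omega^{2j+2}[j+1,j-1]^*,\\
[j-1,j-1]^*u_{j+1}&=-\omega^{j-1}[j-1,j+1]^*+[j+1,j-1]^*.
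\end{align*}
Here the determinant is $1+\omega\neq0$, so $[0,0]^*\mathcal A=U^*$. Hence
$\mathcal A=\End(U)$.

Since $\dim Z\tw Z=81$, the $u_j$ generate $Z\tw Z$, and this algebra is simple. For
admissibility of $u_j$, take $m=1$ and
$\varepsilon=\varepsilon_{j+2}\otimes\varepsilon_{j+2}$.
\end{proof}

\begin{lem}\label{l:four}
Let $d=4$, and let $Q\subseteq Z$ be generated by $\xi=\theta_0+\theta_2$ and
$\zeta=\theta_1-\theta_3$. Then
\[
u_1=(\theta_0+\theta_1)\otimes1+1\otimes\xi
\qquad\text{and}\qquad
u_2=(\theta_2+\theta_3)\otimes1+1\otimes\zeta
\]
are admissible generators of $Z\tw Q$.
\end{lem}

\begin{proof}
Here $\omega^2=-1$. We have $\xi^2=\zeta^2=0$. The element $\xi\zeta+\zeta\xi$ is central
in $Q$, is not a scalar, and has square $-1$. So $Q\cong\Mat_2(\kk)\times\Mat_2(\kk)$.
Its simple modules $L_c$, for $c=\pm\omega$, have bases $l_-,l_+$ with
\[
\xi l_-=l_+,\qquad \zeta l_+=cl_-,\qquad \xi l_+=\zeta l_-=0.
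\]
Write $[j\pm]=v_j\otimes l_\pm\in U_c=\kk^4\otimes L_c$, and let
$\mathcal A_c\subseteq\End(U_c)$ be generated by $u_1$ and $u_2$.

The operator $u_1^3$ sends $[0-]$ to $\omega[2+]$, and $u_2^3$ sends $[2+]$ to
$-c\omega[0-]$. Each kills the other basis vectors. Thus $\mathcal A_c$ contains the
matrix units between $[0-]$ and $[2+]$. From \eqref{e:act} we compute
\begin{align*}
u_1[0-]&=[1-]+[0+], & u_1^2[0-]&=[2-]+(1+\omega)[1+],\\
u_2^2[2+]&=[0+]-c(1+\omega)[3-], & u_1u_2^2[2+]&=[1+]+c\omega(1+\omega)[3+],\\
u_2u_1^2[0-]&=[3-]+c\omega(1+\omega)[1-], & u_2[2+]&=[3+]-c[2-].
\end{align*}
The three vectors in each column have determinant $1-c^2\omega(1+\omega)^2=-1$. Dually,
\begin{align*}
[2+]^*u_1&=[1+]^*-[2-]^*, & [2+]^*u_1^2&=[0+]^*-(1-\omega)[1-]^*,\\
[0-]^*u_2^2&=[2-]^*+c(1-\omega)[3+]^*, & [0-]^*u_2^2u_1&=[1-]^*-c\omega(1-\omega)[3-]^*,\\
[2+]^*u_1^2u_2&=[3+]^*-c\omega(1-\omega)[1+]^*, & [0-]^*u_2&=[3-]^*+c[0+]^*.
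\end{align*}
Each column has determinant $1+c^2\omega(1-\omega)^2=-1$. Hence
$\mathcal A_c=\End(U_c)$.

The trace of $u_2^3u_1^3$ on $U_c$ is $c$. So the two spaces $U_c$ are non-isomorphic
simple modules over the subalgebra generated by $u_1$ and $u_2$. This subalgebra
therefore has dimension at least $128=\dim Z\tw Q$. It follows that it equals $Z\tw Q$,
and that $Z\tw Q\cong\End(U_\omega)\times\End(U_{-\omega})$.

For admissibility, take $m=2$, with $\varepsilon=\varepsilon_3\otimes1$ for $u_1$ and
$\varepsilon=\varepsilon_1\otimes1$ for $u_2$. Then $\varepsilon u_i=u_i\varepsilon$ is
$\varepsilon_3\otimes\xi$ or $\varepsilon_1\otimes\zeta$. This element has square zero
and is non-zero on both $U_c$.
\end{proof}

We now assemble these pieces. Let $D=\kk\langle s_1,s_2\rangle/(s_1,s_2)^3$, with $s_1$
and $s_2$ in degree one.

\begin{prop}\label{p:univ}
Assume $n\ge r$. There exist a non-zero graded algebra $C$, elements
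$u_1,\dots,u_n,\eta_1,\dots,\eta_m$ of degree one in $E=C\tw D$, and forms
$g_1,\dots,g_m$ with the following properties, where $u=\sum_i x_iu_i$.
\begin{enumerate}[label=(\roman*)]
\item The elements $u_1,\dots,u_r$ generate $E$.
\item The $g_j$ span the space of forms of degree $d-1$.
\item For all $h_1,\dots,h_m\in S$, we have
$\bigl(u+\sum_j h_j\eta_j\bigr)^d=\sum_j h_jg_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Begin with $E=D$ and $u=x_1s_1+x_2s_2$. Then (i) holds and $u^d=0$. We enlarge the pair
$(E,u)$ in steps, adding tensor factors on the left. Each step preserves (i) and
contributes one pair $(\eta_j,g_j)$. Property (iii) will then follow from the additivity
of $d$th powers over the tensor factors. Write $\bar\ell$ for the image of a linear form
$\ell$ modulo $(x_{r+1},\dots,x_n)$.

\smallskip
\textit{The case $d=3$.} Choose linear forms $a=(a_0,a_1,a_2)$ with
$\bar a_0,\bar a_1,\bar a_2$ independent. Replace $(E,u)$ by
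\[
\bigl(Z\tw Z\tw E,\ \ t^{-1}(\theta(a)\otimes1-1\otimes\theta(a))+u\bigr).
\]
Use the $\bar a_j$ as a basis of the span of $x_1,x_2,x_3$. Lemmas \ref{l:one} and
\ref{l:three} then show that (i) holds for some $t\ne0$. Take $\eta=\theta_0$ in the
first factor and $g=t^{-2}a_1a_2$.

\smallskip
\textit{The case $d=4$.} Choose linear forms $a,b$ with $\bar a,\bar b$ independent.
Replace $(E,u)$ by
\[
\bigl(Z\tw Q\tw E,\ \ t^{-1}(\theta(a,a,b,b)\otimes1+1\otimes\theta(a,b,a,-b))+u\bigr).
\]
By Lemmas \ref{l:one} and \ref{l:four}, (i) holds for some $t\ne0$. Take $\eta=\theta_0$
in the first factor and $g=t^{-3}ab^2$.

\smallskip
\textit{The case $d\ge5$.} Choose linear forms $a=(a_0,\dots,a_{d-1})$ with
$\bar a_j=c_jx_1+c_j'x_2$, where the $c_j$ are non-zero and the ratios $c_j'/c_j$ are
distinct. Let $b_1$ and $b_2$ be the coefficients of $x_1$ and $x_2$ in $\theta(a)$.
They generate $Z$, since $b_1$ is an invertible weighted cycle and $b_1^{-1}b_2$ is
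diagonal with distinct entries. By Lemma \ref{l:two}, (i) holds for
\[
\bigl(Z\tw\Pi\tw E,\ \ \theta(a)+t^{-1}(x_1p_1+x_2p_2)+u\bigr)
\]
for some $t\ne0$. Repeat this operation with $(-a_0,a_1,\dots,a_{d-1})$ in place of $a$,
so that the $d$th power is zero again. Take $\eta=\theta_0$ in the factor containing
$\theta(a)$, and $g=a_1\cdots a_{d-1}$.

\smallskip
In each case the permitted linear forms make up a dense open set. So the available forms
$g$ span the same space as all products of the given shape. This is the whole space of
forms of degree $d-1$; for $d=4$ we use that squares span the quadrics when
$\charac\kk\ne2$. Hence (ii) holds after finitely many steps.
\end{proof}

\section{Wild Ulrich type}\label{s:wild}

Keep the notation of Proposition \ref{p:univ}. We first embed the $\Lambda$-modules into
the $E$-modules. We then recover the $E$-module structure from the linear part of a
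presentation matrix. Linear parts are used in a similar way in \cite{CL}.

For a finite-dimensional $\Lambda$-module $W$, define a graded $D$-module
$L(W)=L_0\oplus L_1\oplus L_2$, where $L_0=L_2=W$ and $L_1=W\oplus W$. The actions
$L_0\to L_1$ and $L_1\to L_2$ are
\[
s_1w=(w,0),\qquad s_2w=(0,w),\qquad s_1(w,w')=w+\alpha w',\qquad s_2(w,w')=\beta w.
\]
Fix a simple $C$-module $V$. Then $N(W)=V\otimes L(W)$ is an $E$-module, with
\[
c(v\otimes l)=\omega^{-|c||l|}\,cv\otimes l,\qquad s_i(v\otimes l)=v\otimes s_il .
\]
In the \textit{graded case} we instead take $V$ to be a simple object in the category of
graded $C$-modules. Then $N(W)$ is a graded $E$-module, and we consider only
homomorphisms of degree zero.

\begin{lem}\label{l:embed}
In either case, each $E$-homomorphism $\psi\colon N(W)\to N(W')$ induces a
$\Lambda$-homomorphism $\psi_0\colon W\to W'$. This assignment respects sums,
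identities, and composition. Moreover, $\psi$ is invertible if and only if $\psi_0$ is.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $E$ generated by $s_1$ and $s_2$. Then
$I^jN(W)=V\otimes L_{\ge j}$. By Schur's lemma, the map induced by $\psi$ on
$I^jN/I^{j+1}N$ has the form $1_V\otimes\psi_j$. The $\psi_j$ commute with $s_1$ and
$s_2$, so $\psi_1=\psi_0\oplus\psi_0$. As maps $L_0\to L_2$, the elements $s_1^2$,
$s_1s_2$, and $s_2s_1$ act by $1$, $\alpha$, and $\beta$. Hence $\psi_2=\psi_0$, and
$\psi_0$ commutes with $\alpha$ and $\beta$. All the assertions follow.
\end{proof}

Suppose that $F$ is an exact functor on finite-dimensional $\Lambda$-modules, and that
morphisms $F(W)\to F(W')$ induce homomorphisms $W\to W'$ with the properties in Lemma
\ref{l:embed}. Then $F(W)\cong F(W')$ implies $W\cong W'$. If $W$ is indecomposable, an
idempotent endomorphism $\pi$ of $F(W)$ induces $0$ or $1$. So $1-\pi$ or $\pi$ is
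invertible, and $F(W)$ is indecomposable. To prove Theorem \ref{C}, it therefore
suffices to construct such a functor in each case.

\begin{proof}[Proof of Theorem \ref{C}(ii)]
By Proposition \ref{p:univ}(ii), we may write $f=\sum h_jg_j$ with $h_j\in\n$. Consider
the coefficients of $x_1,\dots,x_r$ in $u+\lambda^d\sum h_j\eta_j$. They generate $E$
when $\lambda=0$, and hence for some $\lambda\neq0$. For this $\lambda$, set
\[
A=\lambda^{-1}\Bigl(u+\lambda^d\sum_j h_j\eta_j\Bigr)\in E_1\otimes\n .
\]
Then $A^d=f$, and the linear coefficients of $A$ generate $E$.

Work in the graded case. The operator $A$ has degree one on the $\Z_d$-graded free
module $N(W)\otimes S$. Its $d$ components form a reduced factorization $F(W)$ of $f$;
their ranks agree because $f\ne0$. The functor $F$ is exact.

A morphism $F(W)\to F(W')$ is an $S$-linear map of degree zero commuting with $A$. Its
reduction modulo $\n$ commutes with the linear coefficients of $A$, and so is
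$E$-linear. The morphism is invertible exactly when its reduction is. Now apply Lemma
\ref{l:embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Here $\ord(f)=d$ and $n-1\ge r$. Write $z=x_n$. After a linear change of variables, we
may assume that $z^d$ has coefficient $1$ in $f$.

For $\Phi\in E\otimes\n$, let $\Phi_i$ denote the coefficient of $x_i$. Call $\Phi$
\textit{good} if $\Phi_n$ is invertible and the elements $\Phi_n^{-1}\Phi_i$, for
$1\le i\le r$, generate $E$. This is a Zariski open condition on the linear part of
$\Phi$.

The element $z-u(x_1,\dots,x_{n-1},\nu z)$ is good for $\nu=0$, and hence for some
$\nu\ne0$. Apply the automorphism $z\mapsto\nu z$ to $u$ and to the $g_j$, leaving $f$
unchanged. The conclusions of Proposition \ref{p:univ} still hold, and now $z-u$ is good.

Next, set $f_\lambda=f(\lambda x_1,\dots,\lambda x_{n-1},z)$. The part of degree $d$ of
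$z^d-f_\lambda$ depends polynomially on $\lambda$ and vanishes at $\lambda=0$. By
Proposition \ref{p:univ}(ii), we can write
\[
z^d-f_\lambda=\sum_jh_jg_j,\qquad h_j\in\n,
\]
in such a way that the linear parts of the $h_j$ depend polynomially on $\lambda$ and
vanish at $\lambda=0$. Put $A=u+\sum h_j\eta_j$ and $\Phi=z-A$. Then $\Phi$ is good for
some $\lambda\ne0$, which we fix. Since $S/(f)\cong S/(f_\lambda)$, we may replace $f$
by $f_\lambda$. Now $A^d=z^d-f$, so
\[
\Phi\cdot(z^{d-1}+z^{d-2}A+\dots+A^{d-1})=f .
\]

Work in the ungraded case, and let $M(W)$ be the cokernel of $\Phi$ on $N(W)\otimes S$.
It is an MCM module over $S/(f)$. The functor $M$ is exact because $\Phi$ is injective.
As $\Phi_n$ is invertible, we have $\n M(W)=(x_1,\dots,x_{n-1})M(W)$. Therefore $M(W)$
is Ulrich.

Let $\chi\colon M(W)\to M(W')$ be a homomorphism, and let
$\bar\chi\colon N(W)\to N(W')$ be its reduction modulo $\n$. Lift $\chi$ to the
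presentations and compare linear terms. This gives a $\kk$-linear map $\psi$ with
$\bar\chi\,\Phi_i=\Phi_i\psi$ for all $i$. Thus $\psi=\Phi_n^{-1}\bar\chi\,\Phi_n$, and
\[
\psi\,\Phi_n^{-1}\Phi_i=\Phi_n^{-1}\bar\chi\,\Phi_i=\Phi_n^{-1}\Phi_i\,\psi .
\]
Since $\Phi$ is good, $\psi$ is $E$-linear. The assignment $\chi\mapsto\psi$ respects
sums, identities, and composition. If $\psi$ is invertible, then both maps in the lift of
$\chi$ are invertible, and hence so is $\chi$. Lemma \ref{l:embed} completes the proof.
\end{proof}

When $f$ is homogeneous, the $h_j$ in both proofs can be taken to be linear forms, and
the constructions are graded. Recall that the \textit{generalized Clifford algebra} $C_f$
of a form $f$ of degree $d$ has generators $y_1,\dots,y_n$, subject to the identity
$(\sum x_iy_i)^d=f$.

\begin{cor}\label{c:graded}
Let $f\in\kk[x_1,\dots,x_n]$ be any non-zero form of degree $d$.
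\begin{enumerate}[label=(\roman*)]
\item If $n>r$, the Ulrich sheaves on the hypersurface $V(f)\subset\mathbb P^{n-1}$ form
a wild category.
\item If $n\ge r$, the finite-dimensional $C_f$-modules form a wild category, and $C_f$
has simple modules of arbitrarily large finite dimension.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), the matrix $\Phi$ is linear, so its cokernel defines an Ulrich sheaf. The graded
cokernel has depth at least two, and sheafification is fully faithful on such modules.

For (ii), the linear coefficients of $A$ in the proof of Theorem \ref{C}(ii) define a
surjection $C_f\to E$. Wildness follows from Lemma \ref{l:embed}. The algebra $E$ in turn
surjects onto $C$. By repeating steps in Proposition \ref{p:univ}, we may assume that at
least $s$ tensor factors of $C$ equal $Z$, for any given $s$. The $d^s$ products of the
idempotents $\varepsilon_j$ of these $s$ factors are orthogonal, sum to $1$, and are
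conjugate under the units $\theta(1,\dots,1)$. So every non-zero $C$-module has dimension
at least $d^s$.
\end{proof}

\begin{remark}
The last assertion of Corollary \ref{c:graded} was proved for non-degenerate binary
forms in \cite{VdB} and for non-degenerate ternary cubics in \cite{CKM}. In the
remaining case $n=2$, $d=3$, every simple module of a non-degenerate form has dimension
three \cite{VdB}. This is the case of the family of reduced factorizations of $x^3+y^3$
in \cite[Example 3.6]{LT}.
\end{remark}

\end{document}
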